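\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Unimodality of the rank of concave compositions]{Unimodality in the theory of the rank function $V(m,n)$ of concave compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zhou's conjecture that the number $V(m,n)$ of concave compositions of $n$ with rank $m$ is unimodal in $m$, by establishing the inequality $V(0,n)\geq V(1,n)$, which had remained open. The conjecture is the limiting case of a finite analogue in which the central part is at most $N$. We show that this finite analogue holds for all but exactly ten triples $(m,n,N)$. One ingredient is an expansion of the rank differences in terms of Riordan paths. It also shows that the rank of the concave compositions of $n$ with a fixed central part $c$ is unimodal whenever $n>(5c^2+8c+2)/2$, and it gives a combinatorial interpretation of the birank differences of pairs of partitions.
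\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The unimodality of partition statistics has attracted much attention in recent years. Ji and Zang \cite{jizang} proved that the number $M(m,n)$ of partitions of $n$ with crank $m$ satisfies
\begin{equation*}
M(m,n)\geq M(m+1,n)\qquad(n\geq44,\ 0\leq m\leq n-2).
\end{equation*}
The corresponding result for Dyson's rank is due to Bringmann, Man and Rolen \cite{bmr}, and the log-concavity conjectures for both statistics have been proved by Mao, Shi and Zhu \cite{msz}.

For a pair of partitions, Hammond and Lewis \cite{hl} defined the birank as the difference between the numbers of parts. The number $M_2(m,n)$ of pairs of total weight $n$ and birank $m$ is generated by
\begin{equation}\label{birank}
\sum_{n=0}^{\infty}\sum_{m=-\infty}^{\infty}M_2(m,n)z^mq^n=\frac{1}{(zq)_\infty(z^{-1}q)_\infty},
\end{equation}
where, as usual,
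\begin{equation*}
(a)_n:=\prod_{i=0}^{n-1}(1-aq^i),\qquad (a)_\infty:=\prod_{i=0}^{\infty}(1-aq^i).
\end{equation*}
Fu and Tang \cite{futang} conjectured, and Zang and Zhang \cite{zangzhang} proved, that
\begin{equation}\label{zz}
M_2(m,n)\geq M_2(m+1,n)\qquad(m\geq0,\ n\geq2).
\end{equation}

Pairs of partitions are the simplest examples of the concave compositions of Andrews \cite{andconcave}. A \emph{concave composition} of $n$ is a sequence of nonnegative integers
\begin{equation*}
a_1\geq a_2\geq\cdots\geq a_u>c<b_1\leq b_2\leq\cdots\leq b_v\qquad(u,v\geq0)
\end{equation*}
with sum $n$. Its \emph{central part} is $c$, and its \emph{rank}, introduced by Andrews, Rhoades and Zwegers \cite{arz}, is $v-u$. We use the following notation.

\begin{itemize}
\item $V(m,n):=$ the number of concave compositions of $n$ with rank $m$,

\item $V^c(m,n):=$ the number of those whose central part is $c$,

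\item $F\succeq G$: the formal power series $F-G$ in $q$ has nonnegative coefficients.
\end{itemize}
Both counting functions are even in $m$, and
\begin{equation}\label{gf}
\sum_{n=0}^{\infty}\sum_{m=-\infty}^{\infty}V^c(m,n)z^mq^n=\frac{q^c}{(zq^{c+1})_\infty(z^{-1}q^{c+1})_\infty}.
\end{equation}
In particular, $V^0(m,n)=M_2(m,n)$.

Zhou \cite[Theorem 4.3]{zhou25} showed that $V(m,n)\geq V(m+2,n)$ for $m\geq0$. He conjectured \cite[Conjecture 4.1]{zhou25} that the whole sequence $(V(m,n))_{m\in\mathbb{Z}}$ is unimodal for every $n$, that is,
\begin{equation}\label{conj}
V(m,n)\geq V(m+1,n)\qquad(m,n\geq0),
\end{equation}
and that the same is true for strongly concave compositions. In \cite{zhou26} he proved the strongly concave version, and he proved \eqref{conj} for $m\geq1$. The inequality $V(0,n)\geq V(1,n)$ was left open there \cite[Remark 1.2]{zhou26}. Our first goal is to prove it, and so to settle the conjecture.

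\begin{theorem}\label{main}
The inequality \eqref{conj} holds for all $m,n\geq0$. For $0\leq m\leq n$, it is an equality if and only if $m=n-1$, or $m=0$ and $n\in\{3,5,7\}$.
\end{theorem}

One cannot treat each central part separately, since
\begin{equation}\label{fail}
V^c(0,n)=0,\qquad V^c(1,n)=1\qquad(2c+1\leq n\leq3c+1).
\end{equation}
What is known for a fixed central part is Zhou's inequality \cite[Theorem 1.1]{zhou26}
\begin{equation}\label{zhouc}
V^c(m,n)\geq V^c(m+1,n)\qquad\big(m\geq c,\ (c,m,n)\neq(0,0,1)\big),
\end{equation}
which gives unimodality only when $c=0$. The next identity covers all $m\geq0$.

By a \emph{path} of length $\ell$ we mean a sequence $s=(s_1,\dots,s_\ell)\in\{-1,0,1\}^\ell$. Its height after $i$ steps is $s_1+\cdots+s_i$. It is a \emph{Riordan path} if every step taken from height $0$ equals $1$. Put
\begin{equation}\label{energy}
E(s):=\sum_{i=1}^{\ell-1}i\min(1+s_i,\,1-s_{i+1}),\qquad K_{\ell,m}(q):=\sum_{s}q^{E(s)},
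\end{equation}
where the last sum runs over the Riordan paths of length $\ell$ and final height $m$.

\begin{theorem}\label{expansion}
For $c,m\geq0$,
\begin{equation}\label{expeqn}
\sum_{n=0}^{\infty}\big(V^c(m,n)-V^c(m+1,n)\big)q^n=q^c(q^{c+1})_{c+1}\sum_{\ell=m}^{\infty}\frac{q^{(c+1)\ell}K_{\ell,m}(q)}{(q)_\ell}.
\end{equation}
\end{theorem}

The case $c=0$ says what the difference of the two sides of \eqref{zz} counts.

\begin{corollary}\label{birankcor}
Let $m\geq0$ and $n\geq2$. Then $M_2(m,n)-M_2(m+1,n)$ is the number of pairs $(s,\pi)$ such that $s$ is a Riordan path of some length $\ell\geq1$ and final height $m$, and $\pi$ is a partition of $n-\ell-E(s)$ with all parts in $[2,\ell]$.
\end{corollary}

For general $c$, Theorem \ref{expansion} removes the restriction $m\geq c$ from \eqref{zhouc} once $n$ exceeds an explicit bound.

\begin{theorem}\label{fixed}
Let $c\geq0$ and $n>(5c^2+8c+2)/2$. Then $(V^c(m,n))_{m\in\mathbb{Z}}$ is unimodal.
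\end{theorem}

When $c=0$, this is exactly \eqref{zz}.

\section{New results on the restricted rank function $V(m,n;N)$}\label{new}

Our second goal is to obtain Theorem \ref{main} from a finite analogue.

\medskip
\noindent
\underline{\textbf{Definition 1}} $V(m,n;N):=$ the number of concave compositions of $n$ with rank $m$ and central part at most $N$.
\medskip

Thus $V(m,n;0)=M_2(m,n)$, while $V(m,n;N)=V(m,n)$ for $N\geq n$. By \eqref{fail}, every central part contributes negative terms to $V(0,n;N)-V(1,n;N)$ for some values of $n$. The following theorem shows that, apart from ten cases, these are always compensated.

\begin{theorem}\label{finite}
Let $m,n,N\geq0$. Then
\begin{equation}\label{fineq}
V(m,n;N)\geq V(m+1,n;N),
\end{equation}
except when
\begin{equation}\label{exceptions}
m=0,\qquad n\in\{1,3,5,7\},\qquad \frac{n-1}{2}\leq N<n.
\end{equation}
In these ten cases the right-hand side of \eqref{fineq} exceeds the left by $1$. The inequality \eqref{fineq} is strict if $m=0$ and $n\geq8$, and also if $m\geq2$ and $n\geq m+2$.
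\end{theorem}

The case $N=0$ contains the Zang--Zhang theorem \eqref{zz}, and letting $N\to\infty$ gives \eqref{conj}.

\begin{example}
Take $n=4$, and underline the central part. The concave compositions of rank $0$ are
\begin{equation*}
(3,\underline{0},1),\quad(2,\underline{0},2),\quad(1,\underline{0},3),\quad(1,1,\underline{0},1,1),\quad(\underline{4}),
\end{equation*}
and those of rank $1$ are
\begin{equation*}
(\underline{0},4),\quad(1,\underline{0},1,2),\quad(2,\underline{0},1,1),\quad(\underline{1},3).
\end{equation*}
So \eqref{fineq} with $m=0$ reads $4\geq3$ for $N=0$, $4\geq4$ for $1\leq N\leq3$, and $5\geq4$ for $N\geq4$.
\end{example}

The finite analogue also allows the central parts to be weighted.

\begin{corollary}\label{weights}
Let $\omega_0\geq\omega_1\geq\cdots\geq0$ and $n\notin\{1,3,5,7\}$. Then $\sum_{c\geq0}\omega_cV^c(m,n)$ is unimodal in $m$.
\end{corollary}

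Section \ref{prelim} introduces the series with which we work. Theorems \ref{expansion} and \ref{fixed} are proved in Section \ref{paths}. In Section \ref{positive}, a finite telescoping identity is used to bound the negative contributions of many central parts at once, and this gives \eqref{fineq} for $m\geq1$. Section \ref{zero} combines the same identity with Theorem \ref{expansion} to treat $m=0$, and completes the proofs. Some questions are raised in Section \ref{cr}.

\section{Preliminaries}\label{prelim}

For $m\geq0$ and $r\geq1$, let
\begin{equation}\label{tdef}
t_{m,r}:=\sum_{j=0}^{\infty}\frac{q^{rj}}{(q)_j(q)_{j+m}}.
\end{equation}
Apply Euler's identity $1/(x)_\infty=\sum_{j\geq0}x^j/(q)_j$ \cite[Corollary 2.2]{andbook} to both products in \eqref{gf}. For $m\geq0$ and $k\geq1$, this gives $\sum_nV^{k-1}(m,n)q^n=q^{k-1+km}t_{m,2k}$. Hence
\begin{align}\label{delta}
\Delta_{m,k}&:=q^{-m}\sum_{n=0}^{\infty}\big(V^{k-1}(m,n)-V^{k-1}(m+1,n)\big)q^n\nonumber\\
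&\phantom{:}=q^{(k-1)(m+1)}\big(t_{m,2k}-q^kt_{m+1,2k}\big),
\end{align}
and
\begin{equation}\label{sdef}
S_{m,N}:=q^{-m}\sum_{n=0}^{\infty}\big(V(m,n;N)-V(m+1,n;N)\big)q^n=\sum_{k=1}^{N+1}\Delta_{m,k}.
\end{equation}

The series \eqref{tdef} satisfy the contiguous relations
\begin{align}
t_{m,r}-t_{m,r+1}&=q^rt_{m+1,r},\label{c1}\\
t_{m+1,r}-q^{m+1}t_{m+1,r+1}&=t_{m,r}.\label{c2}
\end{align}
Indeed, termwise subtraction on the left produces the factors $1-q^j$ and $1-q^{j+m+1}$ respectively. These relations are equivalent to the second identity in Zhou's difference system \cite[Proposition 2.1]{zhou26}. From \eqref{delta} and \eqref{c2},
\begin{equation}\label{deltak}
\Delta_{m,k}=q^{(k-1)(m+1)}(1-q^k)t_{m,2k}-q^{k(m+2)}t_{m+1,2k+1}.
\end{equation}
For $k=1$, the relations \eqref{c1} and \eqref{c2} also give
\begin{align}\label{delta1}
(1+q)\Delta_{m,1}&=(t_{m,2}-q^2t_{m+1,2})-q(t_{m+1,2}-t_{m,2})\nonumber\\
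&=t_{m,3}-q^{m+2}t_{m+1,3}\nonumber\\
&=t_{m,4}+(q^3-q^{m+2})t_{m+1,3}.
\end{align}

As in \cite{jizang} and \cite{zhou26}, nonnegativity will often be seen by cancelling factors $1-q$ against denominators. It is clear from \eqref{tdef} that
\begin{equation}\label{p1}
(1-q)t_{m,r}\succeq1\quad(m\geq1),\qquad(1-q)^2\left(t_{m,r}-\frac{1}{(q)_m}\right)\succeq0\quad(m\geq0).
\end{equation}
The relation $\succeq$ is preserved under multiplication by a series with nonnegative coefficients. So if $(1-q)F\succeq0$, then
\begin{equation}\label{p2}
F\succeq0,\qquad\frac{F}{1+q}=\frac{(1-q)F}{1-q^2}\succeq0,\qquad q^aF\succeq q^bF\quad(0\leq a\leq b).
\end{equation}
Finally, the Gaussian polynomial
\begin{equation}\label{gauss}
\left[\begin{matrix}2c+1\\c+1\end{matrix}\right]=\frac{(q^{c+1})_{c+1}}{(q)_{c+1}}
\end{equation}
is a polynomial with nonnegative coefficients \cite[Theorem 3.1]{andbook}.

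\section{Proofs of Theorem \ref{expansion}, its corollaries and of Theorem \ref{fixed}}\label{paths}

We start with two lemmas on the polynomials
\begin{equation*}
\alpha_\ell:=\sum_{s\in\{-1,0,1\}^\ell}z^{s_1+\cdots+s_\ell}q^{E(s)}.
\end{equation*}
Both are known in other forms. The coefficients of $\alpha_\ell$ in $z$ are $q$-trinomial coefficients of Andrews and Baxter \cite{andbax}. The statistic $E$ is an energy function, and up to normalization $K_{\ell,m}(q)$ is a Kostka polynomial; see Nakayashiki and Yamada \cite{ny} and Schilling and Warnaar \cite{sw}. We give direct proofs, so that none of this theory is needed.

\begin{lemma}\label{product}
We have
\begin{equation}\label{prodeqn}
\sum_{\ell=0}^{\infty}\frac{\alpha_\ell x^\ell}{(q)_\ell}=\frac{(x^2)_\infty}{(x)_\infty(zx)_\infty(z^{-1}x)_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\beta_\ell$ and $\gamma_\ell$ in the same way as $\alpha_\ell$, but with $E(s)$ replaced by $E(s_1,\dots,s_\ell,0)$ and $E(s_1,\dots,s_\ell,-1)$ respectively. Note that $E(s_1,\dots,s_\ell,1)=E(s)$, and that $\alpha_0=\beta_0=\gamma_0=1$. Sorting the paths by the value of $s_\ell$, we get, for $\ell\geq1$,
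\begin{align*}
\alpha_\ell&=z\alpha_{\ell-1}+\beta_{\ell-1}+z^{-1}\gamma_{\ell-1},\\
\beta_\ell&=q^\ell z\alpha_{\ell-1}+q^\ell\beta_{\ell-1}+z^{-1}\gamma_{\ell-1}=q^\ell\alpha_\ell+(1-q^\ell)z^{-1}\gamma_{\ell-1},\\
\gamma_\ell&=q^{2\ell}z\alpha_{\ell-1}+q^\ell\beta_{\ell-1}+z^{-1}\gamma_{\ell-1}=\beta_\ell-q^\ell(1-q^\ell)z\alpha_{\ell-1}.
\end{align*}
Let $A(x)$ be the left-hand side of \eqref{prodeqn}, and form $B(x)$ and $C(x)$ in the same way from $\beta_\ell$ and $\gamma_\ell$. The recurrences are equivalent to
\begin{equation}\label{system}
\begin{aligned}
(1-zx)A(x)&=A(xq)+xB(x)+z^{-1}xC(x),\\
B(x)&=A(xq)+z^{-1}xC(x),\\
C(x)&=B(x)-zxqA(xq).
\end{aligned}
\end{equation}
So \eqref{system} has exactly one solution in power series in $x$ with constant terms $1$.

Now let $\tilde A(x)$ be the right-hand side of \eqref{prodeqn}, and put
\begin{equation*}
\Omega:=\frac{(x^2q^2)_\infty}{(xq)_\infty(zxq)_\infty(z^{-1}x)_\infty},\qquad\tilde B(x):=(1-x^2q)\Omega,\qquad\tilde C(x):=(1-zxq)\Omega.
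\end{equation*}
Then $(1-zx)\tilde A(x)=(1+x)(1-x^2q)\Omega$ and $\tilde A(xq)=(1-z^{-1}x)\Omega$. Substituting these expressions and cancelling $\Omega$, we see that $\tilde A,\tilde B,\tilde C$ satisfy \eqref{system}. Hence $A=\tilde A$.
\end{proof}

The second lemma is proved by the bracketing argument of Greene and Kleitman \cite{gk}.

\begin{lemma}\label{chains}
For $\ell\geq0$,
\begin{equation*}
\alpha_\ell=\sum_{m=0}^{\ell}K_{\ell,m}(q)\big(z^{-m}+z^{-m+1}+\cdots+z^m\big).
\end{equation*}
\end{lemma}

\begin{proof}
Encode the steps $1$, $0$, $-1$ by the blocks \texttt{((}, \texttt{)(}, \texttt{))} respectively. The paths of length $\ell$ then correspond to the words made of $\ell$ blocks of two brackets, no block being \texttt{()}. Match the brackets of such a word in the usual way. The number of unmatched brackets is even, say $2m$. From left to right they consist of $u$ closing brackets followed by $2m-u$ opening ones, for some $0\leq u\leq2m$, and the final height is $m-u$.

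If we refill the unmatched positions using any other value of $u$, the matched pairs do not change. No block \texttt{()} is created, because it would be a new matched pair. Thus the paths with a given set of matched pairs form a class of size $2m+1$, with final heights $m,m-1,\dots,-m$.

The number of matched pairs joining the $i$th block to the $(i+1)$st is $\min(1+s_i,1-s_{i+1})$. Hence $E$ is constant on each class. Moreover, a word has no unmatched closing bracket precisely when it encodes a Riordan path. So each class of size $2m+1$ contains exactly one Riordan path, and this path has final height $m$. Summing over the classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{expansion}}]
Let $x=q^{c+1}$ in Lemma \ref{product}. Since $(q^{c+1})_\infty/(q^{2c+2})_\infty=(q^{c+1})_{c+1}$, the right-hand side of \eqref{gf} equals
\begin{equation*}
q^c(q^{c+1})_{c+1}\sum_{\ell=0}^{\infty}\frac{q^{(c+1)\ell}\alpha_\ell}{(q)_\ell}.
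\end{equation*}
By Lemma \ref{chains}, the coefficient of $z^m$ in $\alpha_\ell$ minus that of $z^{m+1}$ is $K_{\ell,m}(q)$. This gives \eqref{expeqn}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{birankcor}}]
Let $c=0$ in \eqref{expeqn}. The term $\ell=0$ does not affect the coefficient of $q^n$ for $n\geq2$, and the term of index $\ell\geq1$ is $q^\ell K_{\ell,m}(q)/(q^2)_{\ell-1}$.
\end{proof}

The following corollary will be needed in Section \ref{zero}.

\begin{corollary}\label{second}
We have
\begin{equation*}
\Delta_{0,2}\succeq q-q^3-q^4+\frac{q^6}{1-q}.
\end{equation*}
\end{corollary}

\begin{proof}
The Riordan paths of length at most $3$ and final height $0$ are the empty path, $(1,-1)$ and $(1,0,-1)$. So $K_{\ell,0}(q)=1,0,q^2,q^3$ for $\ell=0,1,2,3$. Let $c=1$ and $m=0$ in \eqref{expeqn}. The terms with $\ell\geq4$ have nonnegative coefficients, since the factors $(1-q^2)(1-q^3)$ cancel against $(q)_\ell$. The remaining terms add up to
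\begin{equation*}
q(1-q^2)(1-q^3)+q^7(1+q+q^2)+\frac{q^{10}}{1-q}=q-q^3-q^4+\frac{q^6}{1-q}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{fixed}}]
By \eqref{gauss}, the quotient $(q^{c+1})_{c+1}/(q)_\ell$ has nonnegative coefficients if $\ell\geq c+1$, and it is a polynomial if $\ell\leq c$. So only the terms of \eqref{expeqn} with $\ell\leq c$ can have negative coefficients, and it suffices to bound their degrees.

Put $e_i=\min(1+s_i,1-s_{i+1})$. Then $0\leq e_i\leq2$ and $e_{i-1}+e_i\leq(1-s_i)+(1+s_i)=2$. Grouping the terms of $E(s)=\sum_iie_i$ in pairs, starting from the last, gives
\begin{equation*}
E(s)\leq2(\ell-1)+2(\ell-3)+\cdots\leq\frac{\ell^2}{2},
\end{equation*}
where the middle sum contains only positive terms. Therefore a term of \eqref{expeqn} with $\ell\leq c$ has degree at most
\begin{align*}
&c+\frac{(c+1)(3c+2)}{2}+(c+1)\ell+\frac{\ell^2}{2}-\frac{\ell(\ell+1)}{2}\\
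&=\frac{3c^2+7c+2+(2c+1)\ell}{2}\leq\frac{5c^2+8c+2}{2}.
\end{align*}
For larger $n$, the coefficient of $q^n$ in \eqref{expeqn} is nonnegative for every $m\geq0$.
\end{proof}

\section{A finite analogue of Zhou's inequality for positive rank}\label{positive}

The negative terms in \eqref{deltak} are controlled by the following identity.

\begin{lemma}\label{telescope}
Let $m\geq0$, $a\geq1$ and $b\geq a-1$. Then
\begin{equation}\label{teleqn}
(1+q)\sum_{k=a}^{b}q^{2k}t_{m+1,2k+1}=t_{m,2a}-t_{m,2b+2}-\sum_{k=a}^{b}q^{4k}t_{m+2,2k}.
\end{equation}
Consequently,
\begin{equation}\label{tail}
\frac{1}{1+q}\left(t_{m,2a}-\frac{1}{(q)_m}\right)\succeq\sum_{k=a}^{b}q^{2k}t_{m+1,2k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Three applications of \eqref{c1} give
\begin{align*}
t_{m,2k}-t_{m,2k+2}&=q^{2k}t_{m+1,2k}+q^{2k+1}t_{m+1,2k+1}\\
&=(1+q)q^{2k}t_{m+1,2k+1}+q^{4k}t_{m+2,2k}.
\end{align*}
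Summing over $a\leq k\leq b$ proves \eqref{teleqn}. The difference of the two sides of \eqref{tail} is therefore
\begin{equation*}
\frac{1}{1+q}\left(t_{m,2b+2}-\frac{1}{(q)_m}\right)+\sum_{k=a}^{b}\frac{q^{4k}t_{m+2,2k}}{1+q},
\end{equation*}
which has nonnegative coefficients by \eqref{p1} and \eqref{p2}.
\end{proof}

We can now prove \eqref{fineq} for $m\geq1$, in a stronger form.

\begin{theorem}\label{mpos}
For $m\geq1$ and $N\geq0$,
\begin{equation}\label{mposeqn}
S_{m,N}\succeq\frac{1}{(q^2)_m}+\sum_{k=2}^{N+1}q^{(k-1)(m+1)}\frac{1-q^k}{1-q}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{deltak}, \eqref{p1} and \eqref{p2},
\begin{equation*}
\Delta_{m,k}\succeq q^{(k-1)(m+1)}\frac{1-q^k}{1-q}-q^{2k}t_{m+1,2k+1}.
\end{equation*}
Sum this over $2\leq k\leq N+1$, apply \eqref{tail} with $a=2$, and add $\Delta_{m,1}$ as given by \eqref{delta1}. The series $t_{m,4}$ cancels, and we are left with
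\begin{equation*}
S_{m,N}-\sum_{k=2}^{N+1}q^{(k-1)(m+1)}\frac{1-q^k}{1-q}\succeq\frac{1}{1+q}\left(\frac{1}{(q)_m}+q^3(1-q^{m-1})t_{m+1,3}\right).
\end{equation*}
On separating the term $j=0$ of $t_{m+1,3}$, the right-hand side becomes
\begin{equation*}
\frac{1}{(q^2)_m}+\frac{q^2(1-q^{m-1})}{(q)_{m+1}}+\sum_{j=1}^{\infty}\frac{q^{3j+3}(1-q)(1-q^{m-1})}{(1-q^2)(q)_j(q)_{j+m+1}}.
\end{equation*}
The second expression has a factor $1-q$ in its denominator, and each summand of the third has two. Since $(1-q^{m-1})/(1-q)\succeq0$, both have nonnegative coefficients.
\end{proof}

\section{The inequality between ranks $0$ and $1$}\label{zero}

In this section we write $f_r=t_{0,r}$, $g_r=t_{1,r}$ and $h_r=t_{2,r}$. The argument of Section \ref{positive} does not apply to $m=0$, because the factor $q^3-q^{m+2}$ in \eqref{delta1} then has the opposite sign. We therefore keep both $\Delta_{0,1}$ and $\Delta_{0,2}$, and start the telescoping at $k=3$. Define
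\begin{equation}\label{Ldef}
L:=\left((1-q)(1-q^3)+\frac{q^6}{1+q}\right)(f_6-1).
\end{equation}
By \eqref{p1} and \eqref{p2}, $L\succeq0$.

\begin{lemma}\label{rest}
For $N\geq1$,
\begin{equation*}
\sum_{k=3}^{N+1}\Delta_{0,k}\succeq-L-\frac{q^5}{1-q^2}.
\end{equation*}
\end{lemma}

\begin{proof}
For $N=1$ the sum is empty and the claim is clear, so let $N\geq2$. By \eqref{deltak},
\begin{equation*}
\Delta_{0,k}=(q^{k-1}-q^{2k-1})+q^{k-1}(1-q^k)(f_{2k}-1)-q^{2k}g_{2k+1}.
\end{equation*}
The middle term has nonnegative coefficients, by \eqref{p1} and \eqref{p2}. We keep it for $k=3$ and discard it for $k\geq4$. Using \eqref{tail} with $m=0$ and $a=3$, we obtain
\begin{equation*}
\sum_{k=3}^{N+1}\Delta_{0,k}\succeq-\frac{q^5}{1-q^2}-\left(\frac{1}{1+q}-q^2(1-q^3)\right)(f_6-1).
\end{equation*}
The expression in large parentheses equals $1-q-q^3+q^4+q^6/(1+q)$, which is the first factor in \eqref{Ldef}.
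\end{proof}

To compare $L$ with $\Delta_{0,1}$, we use the following representation. It is equivalent to the case $m=c=1$ of \cite[Proposition 3.2]{zhou26}.

\begin{lemma}\label{first}
We have
\begin{equation*}
\Delta_{0,1}=\frac{(1-q)^2}{(1-q^2)(1-q^3)}\left(f_5+q(1-q^2)f_4+q^8h_4\right).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{c2} and \eqref{c1}, $g_3=f_3+qg_4=f_4+q^3g_3+qg_4$, so that $(1-q^3)g_3=f_4+qg_4$. By \eqref{delta1}, $(1+q)\Delta_{0,1}=f_4-q^2(1-q)g_3$. Hence
\begin{equation}\label{step}
(1+q)(1+q+q^2)\Delta_{0,1}=(1+q)f_4-q^3g_4.
\end{equation}
The same two relations give $q^4g_4=f_4-f_5$ and $(1-q)g_4=f_4-q(g_4-g_5)=f_4-q^5h_4$. Therefore
\begin{equation*}
q^3g_4=q^4g_4+q^3(1-q)g_4=(1+q^3)f_4-f_5-q^8h_4.
\end{equation*}
Substituting this in \eqref{step} proves the lemma.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{key}
We have
\begin{equation}\label{keyeqn}
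\Delta_{0,1}-L\succeq1-q-q^6-q^7-q^8+\frac{q^4}{(1-q^2)^2}+\frac{q^9}{1-q^2}.
\end{equation}
In particular, the coefficient of $q^n$ in $\Delta_{0,1}-L$ is positive for every $n\geq8$.
\end{lemma}

\begin{proof}
Insert \eqref{tdef} in Lemma \ref{first} and in \eqref{Ldef}, and collect the terms with the same index $j$. This gives
\begin{equation}\label{zsum}
\Delta_{0,1}-L=Z_0+\sum_{j=1}^{\infty}\frac{Z_j}{(q^2)_{j-1}^2},
\end{equation}
where
\begin{equation*}
Z_0=\frac{(1-q)^2(1+q-q^3)}{(1-q^2)(1-q^3)}+\frac{q^8(1-q)}{(1-q^2)^2(1-q^3)}
\end{equation*}
and, for $j\geq1$,
\begin{align}\label{zj}
Z_j&=\frac{q^{5j}}{(1-q^2)(1-q^3)}+\frac{q^{4j+1}}{1-q^3}+\frac{q^{4j+8}}{(1-q^2)(1-q^3)(1-q^{j+1})(1-q^{j+2})}\nonumber\\
&\quad-q^{6j}(1+q+q^2)-\frac{q^{6j+6}}{(1-q)(1-q^2)}.
\end{align}
Every integer $d\geq2$ can be written as $2x+3y$ with integers $x,y\geq0$, and every $d\geq8$ can be so written in at least two ways. Thus
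\begin{equation}\label{23}
\frac{1}{(1-q^2)(1-q^3)}\succeq1+\frac{q^2+q^8}{1-q}.
\end{equation}

First let $j\geq2$. Choose $b\in\{j+1,j+2\}$ not divisible by $3$. Given $d\geq2j+2$, choose $y\in\{0,1,2\}$ with $d\equiv yb\pmod3$. Then $d-yb$ is a multiple of $3$ which is at least $-2$, and so it is nonnegative. It follows that
\begin{equation*}
\frac{1}{(1-q^3)(1-q^{j+1})(1-q^{j+2})}\succeq\frac{q^{2j+2}}{1-q}.
\end{equation*}
So the third and fifth terms of \eqref{zj} together are
\begin{equation*}
\succeq\frac{q^{6j+10}-q^{6j+6}}{(1-q)(1-q^2)}=-\frac{q^{6j+6}+q^{6j+8}}{1-q}.
\end{equation*}
On the other hand, by \eqref{23} and the inequality $5j+2\leq6j$, the first term of \eqref{zj} is
\begin{equation*}
\succeq\frac{q^{6j}+q^{6j+8}}{1-q}\succeq q^{6j}(1+q+q^2)+\frac{q^{6j+6}+q^{6j+8}}{1-q}.
\end{equation*}
Hence $Z_j\succeq q^{4j+1}/(1-q^3)$ for all $j\geq2$. Keeping only $j=2$, we conclude that
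\begin{equation}\label{large}
\sum_{j=2}^{\infty}\frac{Z_j}{(q^2)_{j-1}^2}\succeq\frac{q^9}{(1-q^2)^2}\succeq\frac{q^9+q^{13}}{1-q^2}.
\end{equation}

The indices $j=0$ and $j=1$ are treated together. We have
\begin{equation*}
Z_0+\frac{q^5}{(1-q^2)(1-q^3)}+\frac{q^5}{1-q^3}=1-q+\frac{q^4}{(1-q^2)^2},
\end{equation*}
since either side, multiplied by $(1-q^2)^2(1-q^3)$, equals
\begin{equation*}
1-q-2q^2+q^3+3q^4+q^5-2q^6-2q^7+q^8.
\end{equation*}
By \eqref{23}, the third and fifth terms of $Z_1$ add up to
\begin{equation*}
\frac{q^{12}}{1-q^2}\left(\frac{1}{(1-q^2)(1-q^3)^2}-\frac{1}{1-q}\right)\succeq-\frac{q^{13}}{1-q^2}.
\end{equation*}
Therefore
\begin{equation}\label{small}
Z_0+Z_1\succeq1-q-q^6-q^7-q^8+\frac{q^4}{(1-q^2)^2}-\frac{q^{13}}{1-q^2}.
\end{equation}
Now \eqref{keyeqn} follows from \eqref{zsum}, \eqref{large} and \eqref{small}. On its right-hand side, the coefficient of $q^n$ is $2$ for $n=8$, is $n/2-1$ for even $n\geq10$, and is $1$ for odd $n\geq9$.
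\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{finite}}]
For $m\geq1$, the inequality \eqref{fineq} follows from \eqref{sdef} and Theorem \ref{mpos}. If $m\geq2$, then \eqref{23} shows that the coefficient of $q^d$ in $1/(q^2)_m$ is positive for all $d\geq2$. This gives strict inequality for $n\geq m+2$.

Next let $m=0$ and $n\geq8$. Since $L\succeq0$, we have $S_{0,0}\succeq\Delta_{0,1}-L$. For $N\geq1$, Lemma \ref{rest} gives
\begin{equation*}
S_{0,N}\succeq(\Delta_{0,1}-L)+\left(\Delta_{0,2}-\frac{q^5}{1-q^2}\right).
\end{equation*}
The coefficient of $q^n$ in $\Delta_{0,1}-L$ is positive by Lemma \ref{key}, and that in the second bracket is nonnegative by Corollary \ref{second}. Thus $V(0,n;N)>V(1,n;N)$ for every $N\geq0$.

It remains to consider $m=0$ and $n\leq7$. Modulo $q^8$, the definition \eqref{tdef} gives
\begin{align*}
f_2&\equiv1+q^2+2q^3+4q^4+6q^5+11q^6+16q^7,\\
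qg_2&\equiv q+q^2+2q^3+3q^4+6q^5+9q^6+16q^7,\\
qf_4&\equiv q+q^5+2q^6+3q^7,\\
q^3g_4&\equiv q^3+q^4+q^5+q^6+2q^7.
\end{align*}
Hence, by \eqref{delta},
\begin{gather*}
\Delta_{0,1}\equiv1-q+q^4+2q^6,\qquad\Delta_{0,2}\equiv q-q^3-q^4+q^6+q^7,\\
\Delta_{0,k}\equiv q^{k-1}-\frac{q^{2k-1}}{1-q}\qquad(k\geq3).
\end{gather*}
Adding these, we obtain the following values of $V(0,n;N)-V(1,n;N)$.
\begin{equation}\label{table}
\begin{array}{c|rrrrrrrr}
N\backslash n&0&1&2&3&4&5&6&7\\ \hline
0&1&-1&0&0&1&0&2&0\\
1&1&0&0&-1&0&0&3&1\\
2&1&0&1&-1&0&-1&2&0\\
3&1&0&1&0&0&-1&2&-1\\
4&1&0&1&0&1&-1&2&-1\\
5&1&0&1&0&1&0&2&-1\\
6&1&0&1&0&1&0&3&-1\\
\geq7&1&0&1&0&1&0&3&0
\end{array}
\end{equation}
The negative entries are exactly those listed in \eqref{exceptions}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Take $N=n+7$, so that $V(m,n;N)=V(m,n)$. Then \eqref{conj} follows from Theorem \ref{finite}. For $m=0$, that theorem and the last row of \eqref{table} show that equality holds exactly when $n\in\{1,3,5,7\}$.

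Let $1\leq m\leq n$. If $n\neq m+1$, the coefficient of $q^{n-m}$ on the right-hand side of \eqref{mposeqn} is positive. For $m\geq2$ this follows from \eqref{23}. For $m=1$, the even exponents occur in $1/(1-q^2)$, and the exponent $2k-1\geq3$ occurs in the $k$th summand. If $n=m+1$, both sides of \eqref{conj} equal $1$, the compositions being $(\underline{0},1,\dots,1,2)$ and $(\underline{0},1,\dots,1)$.
\end{proof}

\begin{remark}
For positive rank, the case of equality appears in \cite[Theorem 1.2]{zhou26} as $V(n-2,n)=V(n-1,n)$. The shift by one comes from an extra factor $q$ in the generating function in \cite[Lemma 3.3]{zhou26}. It does not affect the proof of \eqref{conj} for $m\geq1$ given there.
\end{remark}

\begin{proof}[Proof of Corollary \textup{\ref{weights}}]
By partial summation,
\begin{equation*}
\sum_{c=0}^{n}\omega_cV^c(m,n)=\sum_{N=0}^{n-1}(\omega_N-\omega_{N+1})V(m,n;N)+\omega_nV(m,n;n).
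\end{equation*}
Now apply Theorem \ref{finite} to each term on the right.
\end{proof}

\section{Concluding Remarks}\label{cr}

Let $n_0(c)$ be the largest $n$ for which $(V^c(m,n))_{m\in\mathbb{Z}}$ is not unimodal. By \eqref{fail} and Theorem \ref{fixed},
\begin{equation*}
3c+1\leq n_0(c)\leq\frac{5c^2+8c+2}{2}.
\end{equation*}
The two bounds agree when $c=0$. What is the true order of growth of $n_0(c)$?

A different finite analogue of $V(m,n)$ is obtained by requiring all the parts, and not just the central one, to be at most $N$. The factors $1/(q)_j$ in \eqref{tdef} are then replaced by Gaussian polynomials, so that \eqref{p1} is no longer available. We do not know for which $N$ and $n$ the rank is unimodal in this setting.

Finally, Corollary \ref{birankcor} gives a set of objects counted by $V^0(m,n)-V^0(m+1,n)$. It would be interesting to have a similar description of $V(m,n)-V(m+1,n)$ in terms of Riordan paths.

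\begin{thebibliography}{99}

\bibitem{andbook}
G.~E.~Andrews, \emph{The Theory of Partitions}, Cambridge University Press, Cambridge, 1998.

\bibitem{andconcave}
G.~E.~Andrews, \emph{Concave and convex compositions}, Ramanujan J. \textbf{31} (2013), 67--82.

\bibitem{andbax}
G.~E.~Andrews and R.~J.~Baxter, \emph{Lattice gas generalization of the hard hexagon model. III. $q$-trinomial coefficients}, J. Stat. Phys. \textbf{47} (1987), 297--330.

\bibitem{arz}
G.~E.~Andrews, R.~C.~Rhoades and S.~P.~Zwegers, \emph{Modularity of the concave composition generating function}, Algebra Number Theory \textbf{7} (2013), 2103--2139.

\bibitem{bmr}
K.~Bringmann, S.~H.~Man and L.~Rolen, \emph{Unimodality of ranks and a proof of Stanton's conjecture}, arXiv:2209.12239.

\bibitem{futang}
S.~Fu and D.~Tang, \emph{On a generalized crank for $k$-colored partitions}, J. Number Theory \textbf{184} (2018), 485--497.

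\bibitem{gk}
C.~Greene and D.~J.~Kleitman, \emph{Strong versions of Sperner's theorem}, J. Combin. Theory Ser. A \textbf{20} (1976), 80--88.

\bibitem{hl}
P.~Hammond and R.~Lewis, \emph{Congruences in ordered pairs of partitions}, Int. J. Math. Math. Sci. (2004), 2509--2512.

\bibitem{jizang}
K.~Q.~Ji and W.~J.~T.~Zang, \emph{Unimodality of the Andrews--Garvan--Dyson cranks of partitions}, Adv. Math. \textbf{393} (2021), 108053.

\bibitem{msz}
J.~Mao, W.~Shi and B.-X.~Zhu, \emph{Proof of two conjectures on the log-concavity of partition ranks and cranks}, arXiv:2611.06757.

\bibitem{ny}
A.~Nakayashiki and Y.~Yamada, \emph{Kostka polynomials and energy functions in solvable lattice models}, Selecta Math. (N.S.) \textbf{3} (1997), 547--599.

\bibitem{sw}
A.~Schilling and S.~O.~Warnaar, \emph{Inhomogeneous lattice paths, generalized Kostka polynomials and $A_{n-1}$ supernomials}, Comm. Math. Phys. \textbf{202} (1999), 359--401.

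\bibitem{zangzhang}
W.~J.~T.~Zang and H.~W.~J.~Zhang, \emph{The unimodality of the crank on overpartitions}, arXiv:1811.10013.

\bibitem{zhou25}
N.~H.~Zhou, \emph{Unimodality and certain bivariate formal Laurent series}, European J. Combin. (2025), MR4903333.

\bibitem{zhou26}
N.~H.~Zhou, \emph{Monotonicity of the rank functions for concave compositions}, arXiv:2606.13274.

\end{thebibliography}

\end{document}
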